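\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hs}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\pF}{\varphi_{F}}
\newcommand{\pS}{\varphi_{S}}
\newcommand{\pFS}{\varphi_{FS}}
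\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\llcorner}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The unconstrained two-phase problem]{Existence of minimizers without geometric constraints for the two-phase problem with coherent and incoherent interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Llerena and Piovano introduced a variational model for two elastic phases separated by coherent and incoherent interfaces. They proved that it has minimizers in the plane if the substrate satisfies a graph constraint and the number of boundary components is bounded. Both constraints are removed here, in every dimension $n\ge2$. For continuous coefficients and a positive cost of delamination, minimizers exist if the mismatch displacement belongs to $W^{1,2n}$ and the interfacial tension is elliptic, whatever the contrast between the elasticity tensors of the phases. For the original planar model ellipticity is not needed. Counterexamples show that the exponent $2n$ cannot be lowered, and that ellipticity cannot be dropped if $n\ge3$. Under the original hypotheses alone, the infimum is attained in a class of weak configurations.
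\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equilibrium shapes of a composite of two crystalline materials, a \emph{film} and a \emph{substrate}, neither of which is rigid or fixed. The mismatch between the two lattices produces stresses. The composite can relieve them by deforming, by moving its interfaces, by cracking, or by debonding, as described in the theory of \emph{stress-driven rearrangement instabilities} (SDRI). The part of the interface along which the materials remain bonded is called \emph{coherent}, and the rest \emph{incoherent}.

For one free phase on a fixed substrate, Kholmatov and Piovano proved existence in the plane under a bound on the number of boundary components \cite{KP}. They later removed the bound, for $n=2$ in \cite{KP1} and for all $n$ in \cite{KP2}; see also Crismale and Friedrich \cite{CF}. The model with two free phases is due to Llerena and Piovano \cite{LlP}. Its energy
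$$\cF(A,S,u)=\cS(A,S)+\cW(A,S,u)$$
is defined on a family $\wt\cC$ of triples, formed by the region $A$ of the composite, the region $S$ of the substrate, and a displacement $u\in H^1_{\rm loc}(\Int A)$. The elastic energy $\cW$ contains a mismatch strain $e(u_0)$ in the film. The surface energy $\cS$ lives on the topological boundaries of $A$ and $S$, and is built from the film--vapor, substrate--vapor and film--substrate tensions $\pF,\pS,\pFS$. The main theorem of \cite{LlP} gives minimizers for $n=2$ in the subfamilies $\cC_{\mathbf m}\subset\wt\cC$ in which $S$ is a subgraph with cracks, and $\p S$ and $\p A$ have at most $m_0$ and $m_1$ components. The extension to multilayers \cite{LlP1} has restrictions of the same kind. Removing the bound on the components is the second step of the program described in \cite{LlP}, and a general multiphase theory is listed as open in \cite{KP2}.

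We minimize $\cF$ in the whole of $\wt\cC$, in every dimension, and we allow each phase to have its own elasticity tensor. Suppose that the coefficients are continuous and that delamination has a positive cost, that is, $\pFS<\pF+\pS$. Theorems \ref{thm:ex} and \ref{thm:nonex} then give the following picture.
\begin{itemize}
\item[-] Minimizers exist if $u_0\in W^{1,2n}$ and $\pFS$ is elliptic, for instance isotropic. This is false for $u_0\in W^{1,p}$ with $p<2n$.
\item[-] For $n=2$ and a single elasticity tensor, as in \cite{LlP}, all three tensions may be arbitrarily anisotropic. This is false for every $n\ge3$, even with $u_0=0$.
\end{itemize}
In particular, the theorem of \cite{LlP}, which assumes only $u_0\in H^1$, does not remain true if the constraints are simply erased. Under the hypotheses of \cite{LlP} alone, we prove that the infimum over $\wt\cC$ is attained in a class of weak configurations (Theorem \ref{thm:weak}).

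In the weak class the phases have finite perimeter and $u\in GSBD^2$. Lower semicontinuity follows by combining paired calibrations, as in \cite{AB,LM}, with the conservative test fields of Friedrich, Perugini and Solombrino \cite{FPS}. We then show that the union of all interfaces and cracks of a weak minimizer is essentially closed. Here we follow the method of De Giorgi, Carriero and Leaci \cite{DCL}, as developed for elasticity in \cite{CFI,CCI,FLS,KP2}.

With two free phases this is not enough. Small cracks and voids could accumulate on the coherent interface, and $\cS$ would then count that interface as delaminated. The main point of the paper is to exclude this. For fluid clusters, a minority phase is eliminated by giving its volume to the neighboring phases \cite{Wh,Le}, but for unrelated anisotropies this operation may increase the energy. We use instead an excess that measures the strain, the cracks and voids, and the failure of a constant vector to calibrate the interface. We prove that it decays by a blow-up argument in the spirit of \cite{AG}; for two-phase energies without cracks see \cite{Lin}. The counterexamples are obtained from Baire's theorem.

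The paper is organized as follows. Section \ref{sec:not} fixes the notation and states the results that we quote. Section \ref{sec:model} contains the model and the main theorems. Section \ref{sec:lsc} treats the weak problem, and Section \ref{sec:dens} the density and decay estimates. Existence is proved in Section \ref{sec:ex} and nonexistence in Section \ref{sec:nonex}.

\section{Notation}\label{sec:not}

Throughout, $n\ge2$ and $\Om\subset\R^n$ is a bounded connected open set with Lipschitz boundary.

\subsection*{Linear algebra}
We write $y=(y',y_n)$. Balls in $\R^n$ and in $\R^{n-1}$ are denoted by $B_r(x)$ and $B'_r$, and $\omega_{n-1}$ is the measure of $B_1'$. A \emph{rigid displacement} is an affine map with skew-symmetric gradient. The \emph{Wulff shape} of a norm $\phi$ is $W_\phi:=\{\xi:\xi\cdot\nu\le\phi(\nu)\text{ for all }\nu\}$. Its support function is $\phi$, and $W_{\phi+\phi'}=W_\phi+W_{\phi'}$.

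A \emph{Finsler norm} is a function $\phi\in C(\overline\Om\times\R^n)$ which is a norm in the second variable. It is \emph{elliptic} if $\nabla^2_\nu\phi$ exists and is continuous on $\overline\Om\times(\R^n\sm\{0\})$, and $\nabla^2_\nu\phi(x,\nu)$ is positive definite on $\nu^\perp$. In that case, for unit vectors $\nu,\nu'$,
\begin{equation}\label{eq:ell}
c|\nu-\nu'|^2\le\phi(x,\nu)-\nabla_\nu\phi(x,\nu')\cdot\nu\le C|\nu-\nu'|^2 .
\end{equation}

\subsection*{Geometric measure theory}
We write $\Hs:=\Hs^{n-1}$ and call a set \emph{negligible} if it is $\Hs$-null. Surface integrals, and the words ``almost every'' on a surface, refer to $\Hs$. For a set $E$ of finite perimeter, $|E|$, $\p^*E$, $\nu_E$, $E^{(\alpha)}$ and $P(E,U)$ are the volume, the reduced boundary, the outer normal, the points of density $\alpha$ and the perimeter in $U$. We set $P_\phi(E,U):=\int_{U\cap\p^*E}\phi(\nu_E)$.

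We use the following facts from \cite{AFP}. A rectifiable set of finite measure has density $1$ and an approximate tangent plane at almost all of its points, and has density $0$ at $\Hs$-almost all other points. If $f\in L^1(\Om)$, then $r^{1-n}\int_{B_r(x)}|f|\to0$ for $\Hs$-a.e.\ $x\in\Om$.

\subsection*{Functions of bounded deformation}
The space $GSBD^2(\Om)$ consists of the generalized special functions of bounded deformation \cite{DM} whose strain $e(u)$ is in $L^2$ and whose jump set $J_u$ has finite measure. Such functions have one-sided traces $u^\pm$ almost everywhere on rectifiable sets. The space is stable under multiplication by characteristic functions of sets of finite perimeter. We quote the following results.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 1.1]{CC2}} Let $u_k\in GSBD^2(\Om)$, with $\|e(u_k)\|_{L^2}+\Hs(J_{u_k})$ bounded. Along a subsequence, there are a Caccioppoli partition $(P_j)$ of $\Om$, rigid displacements $a_k^j$ and $\bar u\in GSBD^2(\Om)$ such that $u_k-a_k^j\to\bar u$ a.e.\ in $P_j$, $e(u_k)\rightharpoonup e(\bar u)$ in $L^2$, and $|a_k^i-a_k^j|\to\infty$ a.e.\ for $i\ne j$.
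\item[(b)] {\rm\cite[Theorem 4.1]{CCS}} Let $D$ be a bounded Lipschitz domain and $u\in GSBD^2(D)$. There are $N\subset D$ and $v\in H^1(D;\R^n)$ such that $v=u$ in $D\sm N$, $P(N,\R^n)\le c\Hs(J_u)$ and $\|e(v)\|_{L^2}\le c\|e(u)\|_{L^2}$. The constant depends only on $D$ up to similarities.
\item[(c)] {\rm\cite[Section 5]{FPS}} If $g\in C_c^\infty(\R^n)$ and $u\in GSBD^2(\Om)$, then
$$\dv(\nabla g(u))=\nabla^2g(u):e(u)\,dx+(\nabla g(u^+)-\nabla g(u^-))\cdot\nu_u\,\Hs\res J_u .$$
\item[(d)] {\rm\cite[Theorem 1.1]{CC1}} For $u\in GSBD^2(\Om)$ there are $u_j\in GSBD^2(\Om)$ with relatively closed jump sets such that $e(u_j)\to e(u)$ in $L^2$ and $\Hs(J_{u_j}\triangle J_u)\to0$.
\item[(e)] {\rm\cite{Q}} For $E\subset\Om$ of finite perimeter there are $E_j\subset\Om$ such that $\Om\cap\p E_j$ is rectifiable, $\chi_{E_j}\to\chi_E$ in the norm of $BV(\Om)$, and $\Hs(\Om\cap\p E_j\sm\p^*E)\to0$.
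\item[(f)] {\rm\cite{CKV,LN}} Let $\bC$ be a coercive elasticity tensor which is constant on each side of a hyperplane through the origin. If $w\in H^1(B_2;\R^n)$ and $\dv(\bC e(w))=0$, then $\|e(w)\|_{L^\infty(B_1)}\le C\|e(w)\|_{L^2(B_2)}$, where $C$ depends only on $n$ and on the upper and lower bounds for $\bC$.
\end{enumerate}
\end{theorem}

In (a) we may assume that each difference $a_k^i-a_k^j$, divided by its norm, converges to a nonzero rigid displacement. Then $|a_k^i-a_k^j|\to\infty$ locally uniformly outside an affine subspace of dimension at most $n-2$. In (b), the isoperimetric inequality gives $|N|\le C\Hs(J_u)^{n/(n-1)}$. In particular $u\in H^1(D;\R^n)$ if $J_u$ is negligible.

\section{Mathematical setting and main results}\label{sec:model}

\subsection{The two-phase model}
We recall the model of \cite{LlP}, written in $\R^n$. The family $\wt\cC$ consists of the triples $(A,S,u)$ such that $A$ and $S$ are measurable, $S\subset\overline A\subset\overline\Om$, $\p A\cap\Int S=\emptyset$, the sets $\p A$ and $\p S$ are rectifiable with finite measure, and $u\in H^1_{\rm loc}(\Int A;\R^n)$. Set
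$$\varphi:=\min\{\pS,\pF+\pFS\},\qquad\varphi':=\min\{\pS,\pF\}.$$
The surface energy is $\cS(A,S):=\int_{\Om\cap(\p A\cup\p S)}\psi$, where
\begin{equation}\label{eq:psi}
\psi:=\begin{cases}
\pF&\text{on }\p^*A\sm\p^*S,\\
\varphi&\text{on }\p^*A\cap\p^*S,\\
\pFS&\text{on }\p^*S\sm\p A,\\
\pF+\varphi&\text{on }\p^*S\cap\p A\cap A^{(1)},\\
2\pF&\text{on }\p A\cap A^{(1)}\cap S^{(0)},\\
2\varphi'&\text{on }\p A\cap A^{(0)},\\
2\pFS&\text{on }(\p S\sm\p A)\cap(S^{(0)}\cup S^{(1)})\cap A^{(1)},\\
2\varphi&\text{on }\p S\cap\p A\cap S^{(1)} .
\end{cases}
\end{equation}
All tensions are evaluated at the point and at the normal. With $F:=A\sm S$, the elastic energy is
$$\cW:=\int_F\bC_F\,e(u-u_0):e(u-u_0)\,dx+\int_S\bC_S\,e(u):e(u)\,dx,$$
and $\cF:=\cS+\cW$. In \cite{LlP} one has $\bC_F=\bC_S$. Given $0\le v_0\le v_1\le|\Om|$ and $\lambda_0,\lambda_1>0$, we consider the problems
\begin{gather}
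\inf\{\cF(A,S,u):(A,S,u)\in\wt\cC,\ |S|=v_0,\ |A|=v_1\},\label{eq:con}\\
\inf\big\{\cF(A,S,u)+\lambda_0\big||S|-v_0\big|+\lambda_1\big||A|-v_1\big|:(A,S,u)\in\wt\cC\big\}.\label{eq:pen}
\end{gather}

\begin{definition}[Weak configurations]
The family $\cC_w$ consists of the triples $X=(F,S,u)$ such that $F,S\subset\Om$ are disjoint sets of finite perimeter, $u\in GSBD^2(\Om)$, and $u=0$ in the vapor $V:=\Om\sm(F\cup S)$. We call $F,S,V$ the \emph{phases}, and set
$$K:=J_u\cup(\Om\cap\p^*V),\qquad\Gamma:=\Om\cap\p^*S\sm K,\qquad\Sigma:=K\cup\Gamma .$$
The supports in $\Om$ of $\Hs\res K$ and $\Hs\res\Sigma$ are denoted by $\wh K$ and $\wh\Sigma$.
\end{definition}

Thus $\Gamma$ is the coherent interface, and $K$ collects cracks, delamination and free surfaces. At almost every point of a rectifiable set there are well-defined phases $\alpha^\pm\in\{F,S,V\}$ on the two sides. With $\sigma_F:=\pF$, $\sigma_S:=\varphi$ and $\sigma_V:=0$, we define
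$$\psi_w:=\pFS\ \text{ on }\Gamma,\qquad\psi_w:=\sigma_{\alpha^+}+\sigma_{\alpha^-}\ \text{ on }K,\qquad\cS_w(X):=\int_\Sigma\psi_w,$$
and $\cF_w:=\cS_w+\cW$. We write $\cS_w(X,D)$ and $\cF_w(X,D)$ for the energies in a set $D$. The \emph{weak problems} are obtained from \eqref{eq:con} and \eqref{eq:pen} by replacing $\wt\cC$, $\cF$, $A$ with $\cC_w$, $\cF_w$, $F\cup S$. Their solutions are called \emph{weak minimizers}.

\subsection{Main results}
We always assume the following hypotheses of \cite{LlP}, for positive constants $c_1,c_2,c_3$.
\begin{itemize}
\item[(H1)] $\pF$, $\pFS$ and $\varphi$ are Finsler norms with values between $c_1|\nu|$ and $c_2|\nu|$.
\item[(H2)] $\varphi\ge|\pFS-\pF|$.
\item[(H3)] $u_0\in H^1(\Om;\R^n)$, and $\bC_F,\bC_S$ are bounded measurable tensors with $\bC_\alpha M:M\ge2c_3|M|^2$ for symmetric $M$.
\end{itemize}
We may take the tensors to be symmetric. The convexity of $\varphi'$, also assumed in \cite{LlP}, is not needed. Notice that $c_1\le\psi_w\le2c_2$ almost everywhere on $\Sigma$, and that $\psi\le2c_2$. We will also use:
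\begin{itemize}
\item[(H4)] $\bC_F$ and $\bC_S$ are continuous on $\overline\Om$, and $u_0\in W^{1,2n}(\Om;\R^n)$.
\item[(SA)] (Strict adhesion) $\pFS<\pF+\varphi$ on $\overline\Om\times\mathbb S^{n-1}$; equivalently, $\pFS<\pF+\pS$.
\end{itemize}

\begin{theorem}[Existence of minimizers]\label{thm:ex}
Let $n\ge2$. Assume {\rm(H1)--(H4)} and one of the following conditions:
\begin{enumerate}
\item[(i)] {\rm(SA)} holds and $\pFS$ is elliptic;
\item[(ii)] $\pFS$ is elliptic and H\"older continuous in $x$, uniformly in $\nu\in\mathbb S^{n-1}$, and $u_0\in W^{1,p}$ for some $p>2n$;
\item[(iii)] {\rm(SA)} holds, $n=2$ and $\bC_F=\bC_S$;
\item[(iv)] $\bC_F=\bC_S$, and for some $b\in[0,1]$ we have $\pF>b\,\pFS$ and $\varphi>(1-b)\pFS$ on $\overline\Om\times\mathbb S^{n-1}$.
\end{enumerate}
Then \eqref{eq:con} and \eqref{eq:pen} have solutions. More precisely, every weak minimizer coincides almost everywhere with a solution in which $A$ and $S$ are open.
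\end{theorem}

\begin{remark}
Case (ii) allows equality in (H2). Case (iv) with $b=0$ contains the wetting regime $\pS\ge\pF+\pFS$, for arbitrary anisotropies and in every dimension.
\end{remark}

For $n\ge3$ let $\ell(\nu):=\sum_{i\ge3}|\nu_i|$, and consider the norms
\begin{equation}\label{eq:norms}
\begin{gathered}
\phi_{FS}:=|\nu_1|+|\nu_2|+\ell(\nu),\\
\phi_F:=\tfrac35|\nu_1+\nu_2|+\tfrac15|\nu_1-\nu_2|+\ell(\nu),\qquad
\phi_S:=\tfrac35|\nu_1+\nu_2|+|\nu_1-\nu_2|+\ell(\nu).
\end{gathered}
\end{equation}
They satisfy $0\le\phi_S-\phi_F\le\phi_{FS}<\phi_F+\phi_S$ on $\mathbb S^{n-1}$.

\begin{theorem}[Nonexistence]\label{thm:nonex}
Let $\bC_F=\bC_S$ be the identity, let $0<v_0<v_1=|\Om|$, and let $\lambda_0,\lambda_1$ be large enough.
\begin{enumerate}
\item[(a)] For $n\ge2$ and $2\le p<2n$, there are $u_0\in W^{1,p}(\Om;\R^n)$ and a positive $a\in C(\overline\Om)$ such that \eqref{eq:pen} has no solution for $\pF=\pS=\pFS=a(x)|\nu|$.
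\item[(b)] For $n\ge3$ and $u_0=0$, there is a positive $a\in C(\overline\Om)$ such that \eqref{eq:pen} has no solution for $\varphi_\alpha=a(x)\phi_\alpha(\nu)$, $\alpha=F,S,FS$, with the norms \eqref{eq:norms}.
\end{enumerate}
In both cases \eqref{eq:con} has no solution either, for a suitable choice of the volumes.
\end{theorem}

Both examples satisfy (H1)--(H3) and (SA), and in both $\varphi'=\pF$ is a norm. We do not investigate how far the continuity of the elasticity tensors can be relaxed. For the weak problems no additional hypothesis is needed.

\begin{theorem}[Weak minimizers]\label{thm:weak}
Assume {\rm(H1)--(H3)}. Both weak problems have solutions, and their minimum values are equal to \eqref{eq:con} and \eqref{eq:pen}, respectively.
\end{theorem}

\section{Compactness and lower semicontinuity}\label{sec:lsc}

\begin{proposition}\label{prop:lsc}
Let $X_k=(F_k,S_k,u_k)\in\cC_w$ have bounded energy. Along a subsequence, $F_k\to F$ and $S_k\to S$ in $L^1$, and Theorem \ref{thm:tools}(a) applies. The limit $X:=(F,S,\bar u\chi_{F\cup S})$ belongs to $\cC_w$, and $\cF_w(X)\le\liminf_k\cF_w(X_k)$.
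\end{proposition}

\begin{proof}
The energy bounds the perimeters, $\Hs(J_{u_k})$ and $\|e(u_k)\|_{L^2}$, which gives compactness. The fields $\chi_{F_k}e(u_k-u_0)$ and $\chi_{S_k}e(u_k)$ converge weakly in $L^2$ to $\chi_Fe(\bar u-u_0)$ and $\chi_Se(\bar u)$, so $\cW$ is lower semicontinuous. We may assume that $\cS_w(X_k,\cdot)\overset*\rightharpoonup\mu$ and that $|e(u_k)|\rightharpoonup f$ in $L^2$. It remains to prove that
\begin{equation}\label{eq:RN}
\liminf_{r\to0}\frac{\mu(B_r(x_0))}{\omega_{n-1}r^{n-1}}\ge\psi_w(x_0)\qquad\text{for a.e. }x_0\in\Sigma .
\end{equation}

{\itshape Step 1 (Test fields).} Let $\mathcal K(x)$ be the convex set of the pairs $\xi=(\xi_F,\xi_S)$ with
$$\xi_F\in W_{\pF(x,\cdot)},\qquad\xi_S\in W_{\varphi(x,\cdot)},\qquad\xi_S-\xi_F\in W_{\pFS(x,\cdot)},$$
and put $\xi_V:=0$. By (H2) and the definition of $\varphi$, each of the three Wulff shapes is contained in the sum of the other two. Hence each of $\xi_F$, $\xi_S$ and $\xi_S-\xi_F$ ranges over its entire Wulff shape as $\xi$ ranges over $\mathcal K(x)$.

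Fix $\xi\in\mathcal K(x_0)$, $z_0\in\R^n$, an index $j$ and $s\in(0,1)$. For $\alpha=F,S$ let $g_\alpha(z):=s\,\zeta(z)\,\xi_\alpha\cdot(z-z_0)$. Here $\zeta$ is a cut-off function, equal to $1$ near $z_0$, with arbitrarily small support and with $\sup|z-z_0||\nabla\zeta(z)|$ arbitrarily small; a logarithmic cut-off has these properties. Since $\mathcal K(x_0)$ contains a neighborhood of $0$, we can arrange that $(\nabla g_F,\nabla g_S)$ takes values in $\frac{1+s}2\mathcal K(x_0)$. This set is contained in $\mathcal K(x)$ for $x$ near $x_0$. Define
$$Z_k:=\chi_{F_k}\nabla g_F(u_k-a_k^j)+\chi_{S_k}\nabla g_S(u_k-a_k^j).$$
Apply Theorem \ref{thm:tools}(c) to the functions which equal $u_k-a_k^j$ in one solid phase, and a constant outside the support of $\zeta$ elsewhere. We find that $\dv Z_k$ is the sum of a volume term bounded by $C|e(u_k)|$ and of $(Z_k^+-Z_k^-)\cdot\nu\,\Hs\res\Sigma_k$. Near $x_0$, the modulus of this jump is at most $\pFS$ on $\Gamma_k$, where $u_k^+=u_k^-$, and at most $\sigma_{\alpha^+}+\sigma_{\alpha^-}$ on $K_k$. Moreover
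$$Z_k\to Z:=\chi_{P_j}\big(\chi_F\nabla g_F(\bar u)+\chi_S\nabla g_S(\bar u)\big)\quad\text{in }L^1 .$$
Therefore
\begin{equation}\label{eq:divZ}
|\dv Z|\le\mu+Cf\,dx\qquad\text{near }x_0 .
\end{equation}

{\itshape Step 2 (Blow-up).} At almost every $x_0\in\Sigma$ there is a normal $\nu$, and on the two sides there are phases $\alpha^\pm$, elements $P_{j^\pm}$ of the partition, and traces $\bar u^\pm$. We may also assume that $r^{1-n}\int_{B_r(x_0)}f\to0$, and that $|a_k^{j^+}-a_k^{j^-}|\to\infty$ uniformly near $x_0$ if $j^+\ne j^-$. The blow-ups of $Z$ at $x_0$ converge in $L^1_{\rm loc}$ to constants $Z^\pm$ on the two half-spaces. By \eqref{eq:divZ}, the left-hand side of \eqref{eq:RN} is thus at least $|(Z^+-Z^-)\cdot\nu|$.

Suppose that $(j^+,\bar u^+)=(j^-,\bar u^-)$. Then $\alpha^+\ne\alpha^-$, and $x_0\in\Gamma$ if both phases are solid. Hence $\psi_w(x_0)=(\xi_{\alpha^+}-\xi_{\alpha^-})\cdot\nu$ for some $\xi\in\mathcal K(x_0)$. The field of Step 1 with $j=j^+$ and $z_0=\bar u^+$ gives the lower bound $s\psi_w(x_0)$.

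Otherwise, choose $\xi^\pm\in\mathcal K(x_0)$ with $\pm\xi^\pm_{\alpha^\pm}\cdot\nu=\sigma_{\alpha^\pm}(x_0,\nu)$, and add the two fields associated with $(\xi^\pm,\bar u^\pm,j^\pm)$. If the supports of the cut-offs $\zeta^\pm$ are small, then for large $k$ and $x$ near $x_0$ the two functions $z\mapsto\zeta^\pm(z-a_k^{j^\pm}(x))$ have disjoint supports. So the bounds on the jumps, and hence \eqref{eq:divZ}, hold for the sum. We obtain the lower bound $s(\sigma_{\alpha^+}+\sigma_{\alpha^-})$, which is at least $s\psi_w(x_0)$ by (H2). Letting $s\to1$ proves \eqref{eq:RN}.
\end{proof}

\begin{lemma}\label{lem:rep}\leavevmode
\begin{enumerate}
\item[(a)] If $(A,S,u)\in\wt\cC$ has finite energy, then $X:=(A\sm S,S,u\chi_{\Int A})\in\cC_w$, $K\subset\p A$ up to a negligible set, and $\cF_w(X)\le\cF(A,S,u)$.
\item[(b)] Let $X=(F,S,u)\in\cC_w$, with $\wh\Sigma$ rectifiable and of finite measure. There are open sets $A,S'$, equal a.e.\ to $F\cup S$ and $S$, such that $(A,S',u)\in\wt\cC$, $\Om\cap\p A=\wh K$ and $\Om\cap\p S'\subset\wh\Sigma$. If in addition
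\begin{equation}\label{eq:goal}
\Hs(\wh\Sigma\sm\Sigma)=0\quad\text{and}\quad\pFS(x,\nu_S)=(\pF+\varphi)(x,\nu_S)\ \text{ for a.e. }x\in\Gamma\cap\wh K,
\end{equation}
then $\cF(A,S',u)=\cF_w(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $u\chi_{\Int A}$ belongs to $H^1_{\rm loc}(\Om\sm\p A)$ and its strain is in $L^2$. Since $\Hs(\p A)<\infty$, it is in $GSBD^2(\Om)$ by the slicing definition of this space. Inspection of \eqref{eq:psi} shows that, almost everywhere in $\Om$,
\begin{equation}\label{eq:insp}
\psi=\sigma_{\alpha^+}+\sigma_{\alpha^-}\ \text{ on }\p A\sm A^{(0)},\qquad\psi=\pFS\ \text{ on }\p^*S\sm\p A .
\end{equation}
Thus $\psi=\psi_w$ on $K$ and on $\Gamma\sm\p A$, while $\psi=\pF+\varphi\ge\psi_w$ on $\Gamma\cap\p A$.

(b) Let $A$ be the union of the components of $\Om\sm\wh K$ on which $\chi_V=0$ a.e. Let $S'\subset A$ be the union of the components of $\Om\sm\wh\Sigma$ on which $\chi_S=1$ a.e. Then $\p A\subset\wh K\cup\p\Om$, $\p S'\subset\wh\Sigma\cup\p\Om$, and $u\in H^1_{\rm loc}(A;\R^n)$ by Theorem \ref{thm:tools}(b). The inclusion $\wh K\subset\p A$ follows from (a), and the last assertion from the proof of (a).
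\end{proof}

A \emph{slab filling} of a ball $B_r(x)\subset\Om$ is obtained by cutting the ball with two parallel hyperplanes into three pieces of prescribed volumes. The pieces are filled with film with displacement $u_0$, substrate with displacement $0$, and vapor. Its elastic energy vanishes, and its surface energy, including that on the sphere, is at most $C(n)c_2r^{n-1}$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Weak minimizers exist by Proposition \ref{prop:lsc}. By Lemma \ref{lem:rep}(a), it remains to find, for $X=(F,S,u)\in\cC_w$, elements of $\wt\cC$ with the same volumes and with energy exceeding $\cF_w(X)$ by arbitrarily little.

Take $u_j$ from Theorem \ref{thm:tools}(d), and approximations $G_j$ of $S$ and $V_j$ of $V$ from Theorem \ref{thm:tools}(e). So that null phases remain null, take $V_j=\emptyset$ if $|V|=0$, $G_j=\emptyset$ if $|S|=0$, and $G_j=\Om$ if $|F|=0$; the case $|F|=|S|=0$ is trivial. Let $X_j$ have vapor $V_j$, substrate $G_j\sm V_j$ and displacement $u_j\chi_{\Om\sm V_j}$. Its elastic energy converges to that of $X$. Lemma \ref{lem:rep}(b) gives sets $A_j,S_j'$ such that, in $\Om$,
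$$\p A_j\subset J_{u_j}\cup\p V_j,\qquad\p S'_j\subset\p A_j\cup\p G_j .$$
Up to sets of vanishing measure, we therefore have $\Om\cap\p A_j\subset K$ and $\Om\cap\p S_j'\sm\p A_j\subset\p^*S$. Since traces are continuous in the $BV$ norm, the phases $\alpha^\pm$ of $X_j$ and $X$ agree on $\Sigma$ outside a set of vanishing measure. Now \eqref{eq:insp} and (H2) give $\limsup_j\cS(A_j,S'_j)\le\cS_w(X)$.

Finally, fix at most three disjoint balls of small radius $\rho$ whose union meets each non-null phase of $X$ in positive measure. For large $j$, suitable slab fillings of these balls restore the volumes exactly, at a cost of at most $C\rho^{n-1}$.
\end{proof}

\section{Density and decay estimates}\label{sec:dens}

In this section (H1)--(H4) hold, and $X=(F,S,u)$ minimizes $\cF_w$ among the weak configurations with the same volume vector $\mathbf v(X):=(|F|,|S|,|V|)$. Weak minimizers of both problems have this property.

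Let $D\subset\Om$ be open and convex. If we replace $X$ in $D$ by a configuration $Y$, the energy increases by at most
\begin{equation}\label{eq:glue}
\cF_w(Y,D)-\cF_w(X,D)+2c_2\Hs(M),
\end{equation}
where $M\subset\p D$ is the set on which the inner traces of the phases or of the displacements of $X$ and $Y$ differ. Comparison with a slab filling gives, without using (H4),
\begin{equation}\label{eq:upper}
\cF_w(X,B_r(x))\le C(n)c_2\,r^{n-1}\qquad\text{for }B_r(x)\subset\Om .
\end{equation}

We first dispose of the volume constraint. For perimeters with continuous density, estimates of the following kind appear in \cite{CP}.

\begin{lemma}\label{lem:vol}
There is a function $\eta$, with $\eta(r)\to0$ as $r\to0$, such that for small $r$
$$\cF_w(X)\le\cF_w(Y)+\eta(r)\,|\mathbf v(X)-\mathbf v(Y)|^{\frac{n-1}n}$$
whenever $Y\in\cC_w$ agrees with $X$ outside a ball of radius $r$, and the phases that are null in $X$ are null in $Y$.
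\end{lemma}

\begin{proof}
Fix $s\in(0,1/4)$. Let $z\in\Om$ be a point of the interface between two phases $\alpha$ and $\beta$, with normal $\nu$ pointing into $\beta$. Let $Q$ be a cube of side $\rho$ centered at $z$ with two faces normal to $\nu$, and let $Q^\pm:=\{x\in Q:\pm(x-z)\cdot\nu>s\rho\}$. For almost every $z$ we have, as $\rho\to0$,
$$\cS_w(X,Q)=(\psi_w(z)+o(1))\rho^{n-1},\qquad\Hs(\Sigma\cap Q^\pm)+\int_Q\big(|e(u)|^2+|e(u_0)|^2\big)=o(\rho^{n-1}),$$
and also $\Hs(K\cap Q)=o(\rho^{n-1})$ if $z\in\Gamma$.

For $|t|\le s\rho$, fill $Q$ with $\alpha$ below the plane $\{(x-z)\cdot\nu=t\}$ and with $\beta$ above it. If $z\in\Gamma$, use the displacement $v$ given by Theorem \ref{thm:tools}(b) in $Q$. If $z\in K$, apply that theorem in $Q^\pm$. By Korn's inequality the resulting functions extend to $v^\pm\in H^1(Q;\R^n)$ with $\int_Q|e(v^\pm)|^2=o(\rho^{n-1})$. Use $v^+$ above the plane and $v^-$ below it, or $0$ in the vapor.

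By Theorem \ref{thm:tools}(b) and the trace inequality in $BV(Q^\pm)$, the old and new traces differ on a part of $\p Q\cap\p Q^\pm$ of measure $o(\rho^{n-1})$. The rest of $\p Q$ has measure at most $Cs\rho^{n-1}$. By \eqref{eq:glue}, for small $\rho$ the energy increases by at most $Cs\rho^{n-1}$. The volume vector changes by $t\rho^{n-1}(\mathbf e_\alpha-\mathbf e_\beta)+o(\rho^n)$, with an error independent of $t$.

Let $L\subset\R^3$ be the space of vectors with zero sum that vanish on the null phases. It contains these errors and $\mathbf d:=\mathbf v(X)-\mathbf v(Y)$, and we may assume $\mathbf d\ne0$. Since $\Om$ is connected, $L$ has a basis of vectors $\mathbf e_\alpha-\mathbf e_\beta$ such that $\Om\cap\p^*\alpha\cap\p^*\beta$ is not negligible. For each of them fix two points $z$ as above, all distinct. If $r$ is small, one point of each pair is at a fixed positive distance from the ball in which $Y\ne X$. Modify $Y$ at these points with $\rho=(C_1|\mathbf d|/s)^{1/n}$, where $C_1$ is a large absolute constant. For $r\le r(s)$ the parameters $t$ can be chosen so that the volume vector changes by exactly $\mathbf d$. Minimality gives $\cF_w(X)\le\cF_w(Y)+Cs^{1/n}|\mathbf d|^{(n-1)/n}$, and $s$ is arbitrary.
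\end{proof}

\subsection{Blow-up sequences}
For $B_r(x)\subset\Om$ and $\xi\in W_{\pFS(x,\cdot)}$ we define
\begin{align*}
\cD(x,r)&:=r^{1-n}\Big(\int_{B_r(x)}|e(u)|^2+\Hs(K\cap B_r(x))\Big),\\
\cE(x,r)&:=\cD(x,r)+r^{1-n}\Hs(\Gamma\cap B_r(x)),\\
\cX(x,r,\xi)&:=\cD(x,r)+r^{1-n}\int_{\Gamma\cap B_r(x)}\big(\pFS(x,\nu_S)-\xi\cdot\nu_S\big).
\end{align*}
In the last integral the norm is frozen at the center, and the integrand lies in $[0,2c_2]$. For $\delta\in(0,1)$, we say that $\xi\in W_{\pFS(x,\cdot)}$ is \emph{$\delta$-adhesive at $x$} if $\xi\cdot\nu\le(1-\delta)(\pF+\varphi)(x,\nu)$ for all $\nu$. We also set
$$h(r):=\sup_{|x-y|\le r,\ |\nu|=1}|\pFS(x,\nu)-\pFS(y,\nu)|+\sup_x\|e(u_0)\|^2_{L^{2n}(\Om\cap B_r(x))}.$$
Then $h(r)\to0$ as $r\to0$, and H\"older's inequality gives $r^{1-n}\int_{B_r(x)}|e(u_0)|^2\le Ch(r)$.

A \emph{blow-up sequence} consists of balls $B_{r_k}(x_k)\subset\Om$ and numbers $\ep_k>0$ such that
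$$x_k\to\bar x,\qquad r_k\to0,\qquad\ep_k\to0,\qquad h(r_k)=o(\ep_k),\qquad\cD(x_k,r_k)\le\ep_k .$$
We denote by $F_k,S_k,V_k,K_k,\Gamma_k,\wh\Sigma_k$ the sets rescaled to $B_1$, and put
$$u_k(y):=r_k^{-1/2}u(x_k+r_ky),\qquad\cS_k(D):=r_k^{1-n}\cS_w(X,x_k+r_kD),\qquad\phi_k:=\pFS(x_k,\cdot).$$
We may compose the rescalings with a convergent sequence of rotations, and we pass to subsequences freely. The constants $c,C$ below depend neither on the sequence nor on the parameter $\theta$.

By \eqref{eq:upper} we may assume that $S_k\to G$ in $L^1(B_1)$. By the relative isoperimetric inequality, either $|V_k|\le C\ep_k^{n/(n-1)}$ for all $k$, and we call the sequence \emph{solid}, or $|B_1\sm V_k|\le C\ep_k^{n/(n-1)}$ for all $k$. We often use the following consequence of the coarea formula. Let $R\subset B_1$ be an open convex neighborhood of $0$. If sets of finite perimeter have volume $o(\ep_k)$, then, along a subsequence and for a.e.\ $t\in(1/2,1)$, their traces on $\p(tR)$ have measure $o(\ep_k)$.

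\begin{lemma}[Comparison]\label{lem:comp}
If a blow-up sequence is not solid, then $\cE(x_k,r_k/2)=o(\ep_k)$.

If it is solid and $R$ is an open convex set with $B_{8\kappa}\subset R\subset B_1$, then for a.e.\ $t\in(1/2,1)$ the set $D:=tR$ has the following property. Let $\wt S_k\subset D$ be sets of finite perimeter, equal to $D$ if $|F|=0$ and empty if $|S|=0$, such that
\begin{equation}\label{eq:adm}
\int_{\p D}|\chi_{\wt S_k}-\chi_{S_k}|=o(\ep_k),\qquad\eta(r_k)\big||\wt S_k|-|S_k\cap D|\big|^{\frac{n-1}n}=o(\ep_k).
\end{equation}
Suppose that either $\bC_F=\bC_S$, or $\wt S_k\to G\cap D$ in $L^1$ and $G$ is empty, $B_1$ or a half-ball. Then, for $\theta\le\kappa$,
\begin{equation}\label{eq:comp}
c_3\int_{B_\theta}|e(u_k)|^2+\cS_k(D)\le P_{\phi_k}(\wt S_k,D)+(C\theta^n+o(1))\ep_k,
\end{equation}
where $C$ depends on $\kappa$ and the data. If moreover $\xi_k$ is $\delta$-adhesive at $x_k$ and $\Phi_k(\nu):=\phi_k(\nu)-\xi_k\cdot\nu$, then
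\begin{equation}\label{eq:cal}
c_3\int_{B_\theta}|e(u_k)|^2+\delta c_1\Hs(K_k\cap D)+\int_{\Gamma_k\cap D}\Phi_k(\nu_{S_k})\le\int_{D\cap\p^*\wt S_k}\Phi_k(\nu_{\wt S_k})+(C\theta^n+o(1))\ep_k .
\end{equation}
\end{lemma}

\begin{proof}
If the sequence is not solid, choose $t\in(1/2,1)$ such that the trace of $B_1\sm V_k$ on $\p B_t$ has measure $o(\ep_k)$, and fill $B_t$ with vapor. By \eqref{eq:glue} and Lemma \ref{lem:vol}, the rescaled energy in $B_t$ is at most $o(\ep_k)+C\eta(r_k)\ep_k$. Since $h(r_k)=o(\ep_k)$, the first assertion follows. Assume now that the sequence is solid.

{\itshape Step 1 (The displacement).} Apply Theorem \ref{thm:tools}(b) to $u_k$ in $B_1$. We get $v_k$ and $N_k$, with $|N_k|=o(\ep_k)$. By Korn's inequality there are rigid displacements $a_k$ such that $\hat v_k:=\ep_k^{-1/2}(v_k-a_k)\rightharpoonup v$ in $H^1(B_1)$, and $\|e(v)\|_{L^2}\le C$. The fields $M_k:=\ep_k^{-1/2}e(u_k)$ are bounded in $L^2$ and equal $e(\hat v_k)$ outside $N_k$, so $M_k\rightharpoonup e(v)$. For a.e.\ $t$, the trace of $N_k\cup V_k$ on $\p D$ has measure $o(\ep_k)$, and the weak* limit of $|e(\hat v_k-v)|^2dy$ does not charge $\p D$. Fix such a $t$.

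Let $\bC_\infty:=\chi_G\bC_S(\bar x)+(1-\chi_G)\bC_F(\bar x)$, and let $w$ minimize $\int\bC_\infty e(w):e(w)$ in $v+H_0^1(B_{2\kappa};\R^n)$. By Theorem \ref{thm:tools}(f), $|e(w)|\le C$ in $B_\kappa$. Take cut-off functions $\zeta_k$, equal to $1$ near $\p D$, whose supports shrink to $\p D$ so slowly that $\|\nabla\zeta_k\|_\infty\|\hat v_k-v\|_{L^2}\to0$. Then
$$\wt u_k:=a_k+\sqrt{\ep_k}\,\big(w+\zeta_k(\hat v_k-v)\big)$$
equals $v_k$ near $\p D$, and $\ep_k^{-1/2}e(\wt u_k)\to e(w)$ in $L^2(D)$.

{\itshape Step 2 (Proof of \eqref{eq:comp}).} We may assume that $P_{\phi_k}(\wt S_k,D)\le\cS_k(D)+1\le C$, since otherwise \eqref{eq:comp} is trivial for large $k$. The competitor $(D\sm\wt S_k,\wt S_k,\wt u_k)$ has rescaled energy in $D$ equal to
$$P_{\phi_k}(\wt S_k,D)+\ep_k\int_D\bC_\infty e(w):e(w)+o(\ep_k).$$
By \eqref{eq:glue}, \eqref{eq:adm} and Lemma \ref{lem:vol}, this bounds the rescaled energy of $X$ in $D$, up to $o(\ep_k)$.

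Let $\bC_k$ be the rescaled tensor $\bC_S$ in $S_k$ and $\bC_F$ elsewhere. It converges to $\bC_\infty$ boundedly in measure, and $M_k=0$ in $V_k$. Since $\int\bC_\infty e(w):e(v-w)=0$, the rescaled elastic energy of $X$ in $D$, divided by $\ep_k$, is
$$\int_D\bC_kM_k:M_k+o(1)=\int_D\bC_\infty e(w):e(w)+\int_D\bC_k(M_k-e(w)):(M_k-e(w))+o(1).$$
The last integral is at least $c_3\int_{B_\theta}|M_k|^2-C\theta^n$. This proves \eqref{eq:comp}.

{\itshape Step 3 (Proof of \eqref{eq:cal}).} Write $\xi_k=\xi_k^S-\xi_k^F$, with $\xi_k^\alpha\in(1-\delta)W_{\sigma_\alpha(x_k,\cdot)}$. At a point of $K_k$, each solid side $\alpha$ with outer normal $\nu$ contributes at least $\xi_k^\alpha\cdot\nu+\delta c_1-o(1)$ to the density. The terms $\xi_k^\alpha\cdot\nu$ cancel on a crack interior to one phase. On $\Gamma_k$ the density is at least $\Phi_k(\nu_{S_k})+\xi_k^S\cdot\nu_{S_k}+\xi_k^F\cdot\nu_{F_k}-h(r_k)$. Hence
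$$\cS_k(D)\ge\delta c_1\Hs(K_k\cap D)+\int_{\Gamma_k\cap D}\Phi_k(\nu_{S_k})+\int_{D\cap\p^*S_k}\xi_k^S\cdot\nu_{S_k}+\int_{D\cap\p^*F_k}\xi_k^F\cdot\nu_{F_k}-o(\ep_k).$$
By the divergence theorem, the last two integrals depend only on the traces on $\p D$. Their sum is therefore $\int_{D\cap\p^*\wt S_k}\xi_k\cdot\nu_{\wt S_k}+o(\ep_k)$. Inserting this into \eqref{eq:comp} gives \eqref{eq:cal}.
\end{proof}

\subsection{Propagation of smallness}
We call a function $\cY(x,r)\ge\cD(x,r)$ \emph{stable} if there are $\theta\in(0,1)$, $\ep_0\in(0,\omega_{n-1})$ and $r_0>0$ such that
$$\cY(x,r)\le\ep_0\ \Longrightarrow\ \cY(x,\theta r)\le\ep_0\qquad\text{for }x\in\wh\Sigma,\ r\le r_0,\ B_r(x)\subset\Om .$$
If $\cY$ is not stable, then for each $\theta$ we can choose $\ep_k\to0$, and then very small $r_k$, to obtain a blow-up sequence with
\begin{equation}\label{eq:fast}
x_k\in\wh\Sigma,\qquad\eta(r_k)=o(\ep_k),\qquad\cY(x_k,r_k)\le\ep_k,
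\end{equation}
and $\cY(x_k,\theta r_k)>\ep_k$. To prove stability it is therefore enough to show that \eqref{eq:fast} implies, for small $\theta$ and along a subsequence,
\begin{equation}\label{eq:decay}
\cY(x_k,\theta r_k)\le(C\theta+o(1))\ep_k .
\end{equation}

\begin{proposition}\label{prop:dlb}
There are $\ep_1,r_0>0$ such that $\wh\Sigma\cap B_{r/2}(x)=\emptyset$ whenever $B_r(x)\subset\Om$, $r\le r_0$ and $\cE(x,r)\le\ep_1$. Moreover $\Hs(\wh\Sigma\sm\Sigma)=0$, and at almost every $x\in\Sigma$, with normal $\nu$,
\begin{equation}\label{eq:tan}
|(y-x)\cdot\nu|=o(|y-x|)\qquad\text{as }y\to x,\ y\in\wh\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
We claim that $\cE$ is stable. Assume \eqref{eq:fast} for $\cY=\cE$. By Lemma \ref{lem:comp} we may suppose that the sequence is solid. By the relative isoperimetric inequality, one of $F_k,S_k$ fills $B_1$ up to a volume $o(\ep_k)$. Then \eqref{eq:comp}, with $R=B_1$ and with $\wt S_k=\emptyset$ or $D$, gives \eqref{eq:decay}.

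Let $\ep_1:=2^{1-n}\ep_0$. If $\cE(x,r)\le\ep_1$, then $\cE(y,\theta^jr/2)\le\ep_0<\omega_{n-1}$ for all $y\in\wh\Sigma\cap B_{r/2}(x)$ and $j\ge0$. So $\Sigma$ has density $1$ at no point of $B_{r/2}(x)$, and is negligible there. This is the first assertion.

The second follows because $\cE(x,r)\to0$ for $\Hs$-a.e.\ $x\notin\Sigma$. Finally, at almost every $x\in\Sigma$ the blow-ups of $\Hs\res\Sigma+|e(u)|^2dx$ converge to the surface measure of the tangent plane. The first assertion, applied to balls away from this plane, gives \eqref{eq:tan}.
\end{proof}

In the rest of the section we assume that $|F|,|S|>0$.

\begin{lemma}\label{lem:limit}
Consider a blow-up sequence with $x_k\in\wh\Sigma$ and $\cX(x_k,r_k,\xi_k)\le\ep_k$, where $\xi_k\to\xi$. Let $\Lambda$ be the support of $D\chi_G$ in $B_1$. Then $\pFS(\bar x,\nu_G)=\xi\cdot\nu_G$ a.e.\ on $B_1\cap\p^*G$, and every compact subset of $B_1\sm\Lambda$ is disjoint from $\wh\Sigma_k$ for large $k$. In particular $0\in\Lambda$, and the sequence is solid.
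\end{lemma}

\begin{proof}
The nonnegative measures $\phi_k(\nu_{S_k})\Hs\res\p^*S_k+\xi_k\cdot D\chi_{S_k}$ have mass at most $C\ep_k$ in $B_1$. Lower semicontinuity gives the first assertion. It also follows that $\phi_k(\nu_{S_k})\Hs\res\p^*S_k\overset*\rightharpoonup-\xi\cdot D\chi_G$. So the measure of $\Gamma_k$ tends to zero locally in $B_1\sm\Lambda$, and Proposition \ref{prop:dlb} gives the second assertion. Since $0\in\wh\Sigma_k$, we have $0\in\Lambda$, and hence $|G|>0$.
\end{proof}

\begin{proposition}\label{prop:stable}
In case {\rm(iv)} of Theorem \ref{thm:ex}, $\cD$ is stable. In case {\rm(iii)}, $\min_\xi\cX(x,r,\xi)$ is stable.
\end{proposition}

\begin{proof}
Assume \eqref{eq:fast}. In case (iv) we may suppose that the sequence is solid, by Lemma \ref{lem:comp}. A pointwise comparison of the densities gives
$$(1-b)P_{\phi_k}(S_k,D)+b\,P_{\phi_k}(F_k,D)\le\cS_k(D)-c\Hs(K_k\cap D)+o(\ep_k).$$
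Apply \eqref{eq:comp} with $R=B_1$, once to $\wt S_k=S_k\cap D$ and once to $\wt S_k=D\sm F_k$. The convex combination of the two inequalities gives \eqref{eq:decay} for $\cD$.

In case (iii), condition (SA) provides $\delta>0$ such that all vectors of $W_{\pFS(x,\cdot)}$ are $\delta$-adhesive, for all $x$. Let $\xi_k\to\xi$ realize the minima, and apply Lemma \ref{lem:limit}. Then $c_1\le|\xi|\le c_2$, and we rotate so that $\xi=|\xi|e_2$. With $L:=c_2/c_1$ we have $\nu_G\cdot e_2\ge1/L$. Thus $\chi_G$ is nonincreasing in every direction of the cone $\{y_2>L|y_1|\}$. Since $0\in\Lambda$, within $B_1$ this cone lies outside $G$ and the opposite cone lies in $G$, up to null sets.

Let $R:=(-\frac1{4L},\frac1{4L})\times(-\frac12,\frac12)$. By Lemma \ref{lem:limit}, for large $k$ a neighborhood of the top side of $D=tR$ lies in $F_k$, and a neighborhood of the bottom side lies in $S_k$. Almost every vertical line on which $\chi_{S_k}$ fails to be nonincreasing meets the set $\p^*S_k\cap\{\nu_{S_k}\cdot e_2<0\}$. This set has measure at most $C\ep_k$, because $\phi_k(\nu)-\xi_k\cdot\nu\ge c_1/2$ there. Pass to a subsequence with $\sum\ep_k<\infty$. By the Borel--Cantelli lemma, for a.e.\ $t$ and large $k$, the trace of $S_k$ on each vertical side of $D$ is an interval starting at the bottom.

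Let $\wt S_k$ be the part of $D$ below the segment that joins the upper ends of these two intervals. It has the same trace as $S_k$, so \eqref{eq:adm} holds by \eqref{eq:fast}. Choose $\xi_k'\in W_{\phi_k}$ with $\xi'_k\cdot\nu_{\wt S_k}=\phi_k(\nu_{\wt S_k})$ on the segment, and apply \eqref{eq:cal} with $\xi'_k$. The integral on the right vanishes, and we get $\cX(x_k,\theta r_k,\xi'_k)\le(C\theta+o(1))\ep_k$.
\end{proof}

For elliptic $\pFS$ and a unit vector $\nu$, we write $\cX_\nu(x,r):=\cX(x,r,\nabla_\nu\pFS(x,\nu))$.

\begin{proposition}[Decay of the excess]\label{prop:excess}
Let $\pFS$ be elliptic and $\delta\in(0,1)$. There are $\theta,\bar\ep\in(0,1)$ and $C_*>0$ with the following property. Let $x\in\wh\Sigma$, $B_r(x)\subset\Om$, $0<r,\ep\le\bar\ep$ and $h(r)\le\bar\ep\ep$. If $\cX_\nu(x,r)\le\ep$ and $\nabla_\nu\pFS(x,\nu)$ is $\delta$-adhesive at $x$, then there is a unit vector $\nu'$ such that
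$$|\nu'-\nu|\le C_*\sqrt\ep,\qquad\cX_{\nu'}(x,\theta r)\le\ep/2 .$$
\end{proposition}

\begin{proof}
Consider a blow-up sequence with $x_k\in\wh\Sigma$ and $\cX_{\nu_k}(x_k,r_k)\le\ep_k$, where $\xi_k:=\nabla\phi_k(\nu_k)$ is $\delta$-adhesive. Arguing by contradiction, it suffices to find, for $\theta\le\kappa:=1/16$, unit vectors $\nu_k'$ with
\begin{equation}\label{eq:want}
|\nu'_k-\nu_k|\le C\sqrt{\ep_k},\qquad\cX_{\nu'_k}(x_k,\theta r_k)\le(C\theta+o(1))\ep_k .
\end{equation}
Rotate so that $\nu_k=e_n$, and let $\Phi_k$ be as in Lemma \ref{lem:comp}. Let $\bA$ be the limit of the restrictions of $\nabla^2\phi_k(e_n)$ to $e_n^\perp$. By \eqref{eq:ell}, $\Phi_k(-p,1)$ is comparable to $\min\{|p|,|p|^2\}$ for $p\in\R^{n-1}$. As $p\to0$ and $k\to\infty$,
\begin{equation}\label{eq:taylor}
\Phi_k(-p,1)=\tfrac12\bA p\cdot p+o(|p|^2),\qquad\nabla\Phi_k(-p,1)=(-\bA p,0)+o(|p|).
\end{equation}

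{\itshape Step 1 (Reduction to a graph).} By Lemma \ref{lem:limit} and \eqref{eq:ell}, $G=B_1\cap\{y_n<0\}$. Let $R:=B'_{1/2}\times(-\frac12,\frac12)$. The same lemma gives $H_k\to0$ such that $\{y_n<-H_k\}\subset S_k\subset\{y_n<H_k\}$ a.e.\ in $R$. Define
$$f_k(y'):=\int_{-1/2}^{1/2}\chi_{S_k}(y',s)\,ds-\frac12,\qquad\text{so that }|f_k|\le H_k .$$
The vertical slices of $S_k$ and of $\{y_n<f_k\}$ can differ only above the projection of $\p^*S_k\cap\{\nu_{S_k}\cdot e_n<0\}$, up to a null set. This projection has measure at most $C\ep_k$. Thus
\begin{equation}\label{eq:steiner}
|R\cap(S_k\triangle\{y_n<f_k\})|\le CH_k\ep_k=o(\ep_k).
\end{equation}
For $g\in BV$ let $I_k(g,U):=\int_U\Phi_k(-Dg,dy')$, in the sense of convex functions of measures. This is the integral of $\Phi_k(\nu)$ over the reduced boundary of the subgraph of $g$ above $U$. The measure $(-Df_k,dy')$ is the image of $\nu_{S_k}\Hs\res(R\cap\p^*S_k)$ under the vertical projection. By Jensen's inequality, $I_k(f_k,B'_{1/2})\le C\ep_k$.

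Let $m_k$ be the mean of $f_k$, and let $\hat f_k:=\ep_k^{-1/2}(f_k-m_k)$. Separating the absolutely continuous part of $Df_k$ on $\{|\nabla f_k|\le1\}$ from the rest, we obtain
$$D\hat f_k=b_k\,dy'+\beta_k,\qquad\|b_k\|_{L^2}\le C,\qquad|\beta_k|(B'_{1/2})\le C\sqrt{\ep_k}.$$
So $\hat f_k\to f$ in $L^1$ and $b_k\rightharpoonup\nabla f$ in $L^2$, with $\|\nabla f\|_{L^2}\le C$. The convergence $\hat f_k\to f$ also holds in $L^2_{\rm loc}$. Indeed, $0\le d\le\min\{M,d_1+d_2\}$ implies $d^2\le4d_1^2+2Md_2$ for $d_1,d_2\ge0$. Applied to the increments of $\hat f_k$ with $M=2H_k\ep_k^{-1/2}$, this gives $\int|\hat f_k(\cdot+z)-\hat f_k|^2\le C|z|^2+CH_k|z|$ on compact subsets, and the Riesz--Kolmogorov criterion applies.

Let $g$ minimize $\int\bA\nabla g\cdot\nabla g$ among the functions $g\in f+H_0^1(B'_{2\kappa})$ with $\int(g-f)=0$. Then $\dv(\bA\nabla g)$ is constant in $B'_{2\kappa}$, so the derivatives of $g$ are $\bA$-harmonic there. Hence
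\begin{equation}\label{eq:harm}
|\nabla g|+|\nabla^2g|\le C\ \text{ in }B'_\kappa,\qquad\int\bA\nabla g\cdot\nabla(f-g)=0 .
\end{equation}

{\itshape Step 2 (The competitor).} Let $D=tR$ and $U:=B'_{t/2}$. We choose $t$ so that Lemma \ref{lem:comp} applies, the set in \eqref{eq:steiner} has trace of measure $o(\ep_k)$ on $\p D$, and the weak* limit of $\ep_k^{-1}I_k(f_k,\cdot)$ does not charge $\p U$. Take smooth $g_k\to g$ in $H^1(U)$ with $\sqrt{\ep_k}\|g_k\|_{C^1}\to0$, and put
$$\tau_k:=\|\hat f_k-f\|_{L^2(U)}+\|g_k-g\|_{L^2(U)}.$$
Take cut-off functions $\zeta_k$, equal to $1$ near $\p U$ and supported in collars $U_k$ of $\p U$, which shrink to $\p U$ so slowly that $\tau_k\|\nabla\zeta_k\|_\infty\to0$. Define
$$\wt f_k:=\zeta_kf_k+(1-\zeta_k)\big(m_k+\sqrt{\ep_k}(g_k+s_k)\big),\qquad\wt S_k:=D\cap\{y_n<\wt f_k(y')\},$$
where $s_k\in\R$ is chosen so that $\int_U\wt f_k=\int_Uf_k$. Since $g=f$ in $U_k$ and $\int(g-f)=0$, we have $|s_k|\le C\tau_k$. Then $\wt f_k\to0$ uniformly, $|\wt S_k|=|S_k\cap D|$, and \eqref{eq:adm} holds. In the collar,
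$$\ep_k^{-1}I_k(\wt f_k,U_k)\le C\Big(\ep_k^{-1}I_k(f_k,U_k)+\int_{U_k}|\nabla g_k|^2+\tau_k^2\|\nabla\zeta_k\|_\infty^2\Big)\to0 .$$
Using \eqref{eq:taylor} outside the collar, we conclude that
\begin{equation}\label{eq:up}
\int_{D\cap\p^*\wt S_k}\Phi_k(\nu_{\wt S_k})=I_k(\wt f_k,U)\le\ep_k\Big(\frac12\int_U\bA\nabla g\cdot\nabla g+o(1)\Big).
\end{equation}

{\itshape Step 3 (Tilting).} Let $q\in C(\overline U;\R^{n-1})$, with $q=\nabla g$ in $B'_\kappa$. Put $\mathbf n_k(y):=(-\sqrt{\ep_k}\,q(y'),1)$ and $\bar{\mathbf n}_k:=\mathbf n_k/|\mathbf n_k|$. By \eqref{eq:ell}, for unit vectors $\nu$,
$$\Phi_k(\nu)\ge c|\nu-\bar{\mathbf n}_k|^2+\nabla\Phi_k(\mathbf n_k)\cdot\nu .$$
We integrate this with $\nu=\nu_{S_k}$ over $\Gamma_k\cap D$. In the last term we may replace $\Gamma_k$ by $\p^*S_k$, with an error $O(\ep_k^{3/2})$. By projection, Euler's identity and \eqref{eq:taylor}, that term becomes
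\begin{align*}
\int_U\nabla\Phi_k(\mathbf n_k)\cdot(-Df_k,dy')
&=\int_U\Phi_k(\mathbf n_k)\,dy'+\sqrt{\ep_k}\int_U\nabla\Phi_k(\mathbf n_k)\cdot(q\,dy'-D\hat f_k,0)\\
&=\ep_k\Big(\int_U\Big[\tfrac12\bA q\cdot q+\bA q\cdot(\nabla f-q)\Big]+o(1)\Big).
\end{align*}
By \eqref{eq:harm} we can take $q$ so close to $\nabla g$ in $L^2(U)$ that the last integral is at least $\frac12\int_U\bA\nabla g\cdot\nabla g-\theta^n$. Together with \eqref{eq:cal} and \eqref{eq:up}, this gives
$$\int_{B_\theta}|e(u_k)|^2+\Hs(K_k\cap D)+\int_{\Gamma_k\cap D}|\nu_{S_k}-\bar{\mathbf n}_k|^2\le(C\theta^n+o(1))\ep_k .$$
Let $\nu'_k:=\bar{\mathbf n}_k(0)$. By \eqref{eq:harm}, $|\nu_k'-e_n|\le C\sqrt{\ep_k}$, and $|\bar{\mathbf n}_k-\nu_k'|\le C\theta\sqrt{\ep_k}$ in $B_\theta$. By \eqref{eq:upper}, $\Hs(\Gamma_k\cap B_\theta)\le C\theta^{n-1}$. Now \eqref{eq:want} follows from \eqref{eq:ell}.
\end{proof}

\section{Existence}\label{sec:ex}

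\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $X$ be a weak minimizer. By Theorem \ref{thm:weak} and Lemma \ref{lem:rep}(b), it suffices to prove \eqref{eq:goal}. Its first part is contained in Proposition \ref{prop:dlb}. For the second we may assume that $|F|,|S|>0$, since otherwise $\Gamma$ is negligible.

At almost every $x_0\in\Gamma$, with $\nu_0:=\nu_S(x_0)$, we have
$$\cD(x_0,r)+r^{1-n}\int_{\Gamma\cap B_r(x_0)}|\nu_S-\nu_0|\to0\qquad\text{as }r\to0 .$$
Fix such a point with $\pFS(x_0,\nu_0)<(\pF+\varphi)(x_0,\nu_0)$. We have to show that $x_0\notin\wh K$. If $\xi\in W_{\pFS(x,\cdot)}$ and $\xi\cdot\nu_0=\pFS(x,\nu_0)$, then the integrand in $\cX(x,r,\xi)$ is at most $2c_2|\nu_S-\nu_0|$. Hence, for every $\ep>0$ and all small $r$,
\begin{equation}\label{eq:start}
\cX(x,r,\xi)\le\ep\qquad\text{for all }x\in B_r(x_0)\text{ and all such }\xi .
\end{equation}
We claim that there are $\theta\in(0,1)$, $\ep<\omega_{n-1}$ and $r>0$ such that
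\begin{equation}\label{eq:all}
\cD(x,\theta^jr)\le\ep\qquad\text{for all }x\in\wh\Sigma\cap B_r(x_0)\text{ and }j\ge0 .
\end{equation}
Given the claim, $K$ has density $1$ at no point of $B_r(x_0)$. It is therefore negligible there, and $x_0\notin\wh K$.

In cases (iii) and (iv), \eqref{eq:all} follows from \eqref{eq:start} and Proposition \ref{prop:stable}. In case (i), all the vectors $\nabla_\nu\pFS(x,\nu)$ are $\delta$-adhesive for a fixed $\delta$. We fix a small $\ep$, choose $r$ so that \eqref{eq:start} holds and $h(r)\le\bar\ep\ep$, and iterate Proposition \ref{prop:excess} with the same $\ep$.

In case (ii), we have $\nabla_\nu\pFS(x_0,\nu_0)\cdot\nu<(\pF+\varphi)(x_0,\nu)$ for every unit vector $\nu$. For $\nu=\nu_0$ this is our assumption, and for $\nu\ne\nu_0$ it follows from \eqref{eq:ell} and (H2). By continuity, there is $\delta>0$ such that $\nabla_\nu\pFS(x,\nu)$ is $\delta$-adhesive at $x$ whenever $|x-x_0|\le\delta$ and $|\nu-\nu_0|\le\delta$. Let $\theta,\bar\ep,C_*$ be given by Proposition \ref{prop:excess}. The hypotheses give $h(r)\le C_0r^\gamma$ for some $\gamma>0$. Put $s:=\max\{\frac12,\theta^\gamma\}$. Choose $\ep<\min\{\bar\ep,\omega_{n-1}\}$ with $C_*\sqrt\ep/(1-\sqrt s)\le\delta$, and then $r\le\min\{\delta,\bar\ep\}$ such that \eqref{eq:start} holds and $C_0r^\gamma\le\bar\ep\ep$. For $x\in\wh\Sigma\cap B_r(x_0)$, induction gives unit vectors $\nu_j$ with
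$$\cX_{\nu_j}(x,\theta^jr)\le s^j\ep,\qquad|\nu_{j+1}-\nu_j|\le C_*\sqrt{s^j\ep}.$$
Indeed, these bounds keep $\nu_j$ within distance $\delta$ of $\nu_0$, and $h(\theta^jr)\le\bar\ep s^j\ep$. This proves \eqref{eq:all}.
\end{proof}

\section{Nonexistence}\label{sec:nonex}

We begin with the construction needed for Theorem \ref{thm:nonex}(b). It gives an interface which is flat at infinity and is minimal among two-phase competitors, once all other surfaces are made slightly more expensive. Nevertheless, opening a void lowers its energy.

\begin{lemma}\label{lem:model}
Let $n\ge3$, $|\nu_*|=1$, $\tau\in(0,1/10)$, and let $\phi:=\phi_{FS}$, $\phi_F$, $\phi_S$ be the norms \eqref{eq:norms}. There are an open set $G$ with Lipschitz boundary, equal to $\{y\cdot\nu_*<0\}$ outside $B_1$, an open convex set $\Pi\Subset B_1$ with $\Hs(\p\Pi\cap\p G)=0$, and $\gamma>0$, such that
\begin{equation}\label{eq:void}
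(1+\tau)\Big(\int_{\p\Pi\cap G}\phi_S(\nu_\Pi)+\int_{\p\Pi\sm G}\phi_F(\nu_\Pi)\Big)\le P_\phi(G,\Pi)-\gamma .
\end{equation}
Moreover, for every set $E$ of locally finite perimeter and a.e.\ $\rho>1$,
\begin{equation}\label{eq:pinmin}
P_\phi(G,B_\rho)\le P_\phi(E,B_\rho)+\tau P_\phi(E,B_\rho\sm\p G)+C\Hs(\p B_\rho\cap(E\triangle G)).
\end{equation}
\end{lemma}

\begin{proof}
{\itshape Step 1 (The void).} Let $f(y):=y_1y_2/(y_1^2+y_2^2)^{1/2}$, extended by $0$. This function is Lipschitz and $1$-homogeneous, with $\sgn\p_1f=\sgn y_2$ and $\sgn\p_2f=\sgn y_1$. As $T\to\infty$, the cones $G_T:=\{y_n<(T-2)f(y)\}$ converge to $Q:=\{y_1y_2>0\}$ pointwise outside $\{y_1y_2=0\}$. Let $\Pi_0:=\{|y_1|+|y_2|<1\}\times(-L,L)^{n-2}$. Then $P_\phi(Q,\Pi_0)=4(2L)^{n-2}$. Since $\phi_S(e_1+e_2)=6/5$ and $\phi_F(e_1-e_2)=2/5$,
$$\int_{\p\Pi_0\cap Q}\phi_S(\nu_{\Pi_0})+\int_{\p\Pi_0\sm Q}\phi_F(\nu_{\Pi_0})\le\tfrac{16}5(2L)^{n-2}+CL^{n-3}.$$
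Notice that $\frac{11}{10}\cdot\frac{16}5<4$. Fix $L$ large, and then $T$ large. By dominated convergence and lower semicontinuity, \eqref{eq:void} holds for $G_T$ and $\Pi_0$, with some $\gamma>0$. By scaling, it holds for $G_T$ and every dilate of $\Pi_0$, with a rescaled $\gamma$. It thus suffices to construct $G$ equal to $G_T$ near the origin.

{\itshape Step 2 (A path of calibrated cones).} We have $W_\phi=[-1,1]^n$. Take $\xi_*\in W_\phi$ with $\xi_*\cdot\nu_*=\phi(\nu_*)$, and a polygonal path $q_t$, $t\in[0,1]$, from $\xi_*+\nu_*$ to $2e_n$ in $\R^n\sm W_\phi$. Let $\xi_t$ be the point of $W_\phi$ nearest to $q_t$, and let $\nu_t:=q_t-\xi_t\ne0$. Then $\xi_t\cdot\nu_t=\phi(\nu_t)$, $\nu_0=\nu_*$ and $\nu_1=\xi_1=e_n$. With $\bar z(y):=(\sgn y_2,\sgn y_1,0,\dots,0)$, set
$$(\Psi_t,z_t):=\begin{cases}(\nu_t\cdot y,\ \xi_t)&0\le t\le1,\\ (y_n,\ e_n-(t-1)\bar z)&1\le t\le2,\\ (y_n-(t-2)f,\ e_n-\bar z)&2\le t\le T.\end{cases}$$
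This path is continuous and piecewise affine in $t$. Each $\Psi_t$ is $1$-homogeneous. Each $z_t$ is $0$-homogeneous and divergence free, takes values in $W_\phi$, and satisfies $z_t\cdot\nabla\Psi_t=\phi(\nabla\Psi_t)\ge c>0$.

{\itshape Step 3 (Slow interpolation).} For small $\mu>0$ let $t(r):=\min\{T,\mu\log^+(1/r)\}$, and define
$$\Psi(y):=\Psi_{t(|y|)}(y),\qquad z(y):=z_{t(|y|)}(y),\qquad G:=\{\Psi<0\}.$$
Then $\nabla\Psi=\nabla\Psi_t+O(\mu)$, where $t=t(|y|)$. Near each point, $\Psi$ increases at a positive rate in a fixed direction, namely $\nu_t$ or $e_n$. So $\p G=\{\Psi=0\}$ is a Lipschitz hypersurface. The set $G$ equals $G_T$ near $0$, and $\{y\cdot\nu_*<0\}$ outside $B_1$.

The field $Z$ with components $Z_i:=\frac1{n-1}\sum_j\p_j(z_iy_j-y_iz_j)$ is divergence free, by antisymmetry. With $\hat y:=y/|y|$ and $\dot z_t:=\p_tz_t$, a computation gives
$$Z=z_t+\frac{|y|\,t'(|y|)}{n-1}\big(\dot z_t-(\dot z_t\cdot\hat y)\hat y\big)=z_t+O(\mu).$$
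Both $Z$ and $\nabla\Psi$ are continuous outside finitely many spheres centered at $0$ and the set $\{y_1y_2=0,\ t(|y|)\ge1\}$. These sets meet $\p G$ in a negligible set. Take $\ep>0$ with $\frac{1+\ep}{1-\ep}\le1+\tau$. For small $\mu$,
$$Z\in(1+\ep)W_\phi\ \text{ a.e. in }\R^n,\qquad Z\cdot\nu_G\ge(1-\ep)\phi(\nu_G)\ \text{ a.e. on }\p G .$$

Let $N$ be the part of $\p^*E\cap\p^*G$ where $\nu_E=\nu_G$. Apply the divergence theorem in $G\cap B_\rho$ and in $E\cap B_\rho$ to mollifications of $Z$, subtract, and pass to the limit. The contributions of $N$ cancel, and $Z\cdot\nu_E\le0$ on $\p^*E\cap\p G\sm N$. Hence
$$(1-\ep)\int_{B_\rho\cap\p G\sm N}\phi(\nu_G)\le(1+\ep)P_\phi(E,B_\rho\sm\p G)+C\Hs(\p B_\rho\cap(E\triangle G)).$$
Dividing by $1-\ep$ and adding $\int_{N\cap B_\rho}\phi(\nu_G)$ gives \eqref{eq:pinmin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonex}]
In case (a) let $\mathscr U:=W^{1,p}(\Om;\R^n)$, and let all $\phi_\alpha$ be the Euclidean norm. In case (b) let $\mathscr U:=\{0\}$. A \emph{datum} is a pair $(a,u_0)\in C(\overline\Om)\times\mathscr U$ with $a>0$, and the tensions are $a\phi_\alpha$. Until the last step, energies include the penalization and minimizers refer to \eqref{eq:pen}.

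{\itshape Step 1 (Solutions have a coherent interface).} Let $I$ and $I'$ be the minima of $P_{\phi_{FS}}(S,\Om)$ and of $P_{\phi_F+\phi_S}(S,\Om)$ under the constraint $|S|=v_0$. Then $0<I<I'$. The minimum of the weak problem is at most $I\max a+\|e(u_0)\|_{L^2}^2$. On the other hand, if $\Om\cap\p^*S\subset\p A$, then
$$\cS(A,S)\ge(\min a)\big(P_{\phi_S}(S,\Om)+P_{\phi_F}(A\sm S,\Om)\big).$$
By compactness and lower semicontinuity, the infimum of the last bracket plus the penalization tends to $I'$ as $\lambda_0,\lambda_1\to\infty$. Hence, for large $\lambda_0,\lambda_1$, there is an open neighborhood $\mathscr D$ of $(1,0)$ such that, for data in $\mathscr D$, every solution has a point in $\Om\cap\p^*S\sm\p A$.

{\itshape Step 2 (Baire's theorem).} Given a ball $B\Subset\Om$ and $\zeta\in C_c^1(B;\R^n)$, we call a weak configuration \emph{coherent} if
$$\Hs(K\cap B)=0\qquad\text{and}\qquad\int_S\dv\zeta\ge1 .$$
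In that case $|V\cap B|=0$ and $u\in H^1(B;\R^n)$. Limits of coherent configurations in Proposition \ref{prop:lsc} are coherent. Indeed, by Korn's inequality there are rigid displacements $b_k$ such that a subsequence of $u_k-b_k$ converges a.e.\ in $B$ to an $H^1$ function. Then $a_k^j-b_k$ converges whenever $|P_j\cap B|>0$. So there is only one such $j$, and $\bar u\in H^1(B;\R^n)$.

Let $\mathscr Z(B,\zeta)$ be the set of data in $\mathscr D$ that admit a coherent weak minimizer. It is relatively closed, since weak minimizers for convergent data form a minimizing sequence for the limit datum. Suppose that \eqref{eq:pen} has a solution for every datum in $\mathscr D$. By Theorem \ref{thm:weak}, Lemma \ref{lem:rep}(a) and Step 1, countably many sets $\mathscr Z(B,\zeta)$ cover $\mathscr D$: it suffices to take rational balls, and $\zeta$ in a countable dense family. By Baire's theorem, one of them has an interior point $(a,u_0)$, and we may take $u_0\in C^\infty(\overline\Om;\R^n)$. We will derive a contradiction.

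{\itshape Step 3 (Pinning a minimizer).} Let $m$ be the minimum for $(a,u_0)$. Among its coherent weak minimizers choose one, $X_*=(F_*,S_*,u_*)$, with the least $P(S_*,B)$. This is possible by Step 2. Since (H4) holds for this datum, Proposition \ref{prop:dlb} applies to $X_*$. Take as the origin a point of $B\cap\p^*S_*$ at which \eqref{eq:tan} holds. Let $\nu_*:=\nu_{S_*}(0)$, and write $x'$ for the projection of $x$ on $\nu_*^\perp$. Fix $\rho_0$ such that $B_{4\rho_0}\subset B$ and $\wh\Sigma_*\cap B_{4\rho_0}\subset\{|x\cdot\nu_*|\le|x'|\}$.

Fix a small $\tau\in(0,1/10)$, and let $r_k\to0$. In Steps 4 and 5 we choose functions $w_k\to0$ in $\mathscr U$, and sets $T_k$ equal to $\wh\Sigma_*$ outside $\overline{B}_{\sqrt{r_k}}$. We put
$$a_k:=a\,\big(1+\tau\min\{1,r_k^{-2}\dist(\cdot,T_k)\}\big).$$
If $\tau$ is small enough, then for large $k$ the datum $(a_k,u_0+w_k)$ has a coherent weak minimizer $X_k=(F_k,S_k,u_k)$. Let $m_k$ be its energy, and let $m_k'$ be the energy of $X_k$ for the datum $(a,u_0+w_k)$. We will check that, for some $\beta>0$ and large $k$,
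\begin{equation}\label{eq:mk}
m_k\le m+\beta r_k^{n-1},\qquad m'_k\ge m-\beta r_k^{n-1}.
\end{equation}
Subtracting these inequalities gives
\begin{equation}\label{eq:off}
P\big(S_k,B\cap\{\dist(\cdot,T_k)>r_k^2\}\big)\le C\beta\tau^{-1}r_k^{n-1}.
\end{equation}

We claim that $S_k\to S_*$ in $L^1(B)$. Since $a_k\ge a$, the sequence $X_k$ is minimizing for $(a,u_0)$. Any limit $X_\infty$ is thus a coherent weak minimizer. By \eqref{eq:off} and Proposition \ref{prop:dlb}, $B\cap\p^*S_\infty\subset\p^*S_*$ up to a negligible set. By the choice of $X_*$, the two reduced boundaries then agree in $B$. So $S_\infty\triangle S_*$ has no perimeter in $B$, and $S_\infty\cap B$ is either $S_*\cap B$ or $B\sm S_*$. The condition on $\zeta$ excludes the second possibility, and the claim follows.

Let $C_k^\pm:=\{|x'|+d_k<\pm x\cdot\nu_*<\rho_0\}$, where $d_k:=4r_k^2$ in case (a) and $d_k:=2r_k$ in case (b). These truncated cones are similar to each other, and $C_k^+\subset F_*$ and $C_k^-\subset S_*$ up to null sets. Their distance from the sets $T_k$ chosen below exceeds $r_k^2$. The relative isoperimetric inequality, \eqref{eq:off} and the claim give, for large $k$,
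\begin{equation}\label{eq:cones}
|C_k^+\cap S_k|+|C_k^-\sm S_k|\le C(\beta/\tau)^{\frac n{n-1}}r_k^n .
\end{equation}
Finally, by \eqref{eq:upper} we may assume that $r_k^{-1}S_k\to E$ in $L^1_{\rm loc}(\R^n)$, where $E$ has locally finite perimeter.

{\itshape Step 4 (Case (a)).} Let $T_k:=\wh\Sigma_*$. For $s\in(0,1/8)$ let $U_s:=\{|y'|<s,\ |y\cdot\nu_*|<1/2\}$. Take $w\in C_c^\infty(B_1\cap\{|y'|<2s\};\R^n)$ with $w(y)=y$ in $U_s$, and put
$$w_k(x):=\Lambda_kr_k^{1/2}w(x/r_k),\qquad\Lambda_k:=\log(1/r_k).$$
Then $\|\nabla w_k\|_{L^p}^p=C(s)\Lambda_k^pr_k^{n-p/2}\to0$, because $p<2n$.

For the perturbed datum, the configuration $(F_*,S_*,u_*+w_k\chi_{F_*})$ has energy $m$ plus the cost of delaminating a part of $\Gamma_*\cap\operatorname{supp}w_k$. This gives the first inequality in \eqref{eq:mk} with $\beta=Cs^{n-1}$, where $C$ does not depend on $s$.

For the second, let $u'_k$ minimize $\int_B|e(v)-\chi_{F_k}e(u_0)|^2$ over $v\in u_k+H_0^1(B;\R^n)$, and let $\Xi_k:=e(u_k')-\chi_{F_k}e(u_0)$. Then $\dv e(u'_k)=\dv(\chi_{F_k}e(u_0))$ in $B$, and $e(u_0)$ is bounded. By the interior Calder\'on--Zygmund estimates, $\Xi_k$ is bounded in $L^{4n}(B_{\rho_0})$. Since $\int_B\Xi_k:e(u_k-u'_k)=0$,
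$$\int_B|e(u_k)-\chi_{F_k}e(u_0+w_k)|^2\ge\int_B|\Xi_k|^2-2\int_B|\Xi_k||e(w_k)|\ge\int_B|\Xi_k|^2-C(s)\Lambda_kr_k^{n-3/4}.$$
The energy of $(F_k,S_k,u'_k)$ for the datum $(a,u_0)$ is at least $m$. Hence $m_k'\ge m-o(r_k^{n-1})$, and \eqref{eq:mk} holds.

The sets $U_s\cap r_k^{-1}C_k^\pm$ have volume at least $cs^{n-1}$. The right-hand side of \eqref{eq:cones} is $C(\tau)s^nr_k^n$. Fixing $s$ small, we obtain
\begin{equation}\label{eq:both}
0<|E\cap U_s|<|U_s| .
\end{equation}
Let $\hat u_k(y):=\Lambda_k^{-1}r_k^{-1/2}u_k(r_ky)$. By \eqref{eq:upper}, the elastic energy of $X_k$ in $B_{r_k}$ is at most $Cr_k^{n-1}$. Since $\Lambda_k\to\infty$, it follows that $e(\hat u_k)\to(1-\chi_E)\,\mathrm{Id}$ in $L^2(U_s)$. Passing to the limit in the identity $\dv\dv e(\hat u_k)=\Delta\operatorname{tr}e(\hat u_k)$ gives $(n-1)\Delta\chi_E=0$ in $U_s$. So $\chi_E$ is harmonic, and hence constant, in $U_s$. This contradicts \eqref{eq:both}.

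{\itshape Step 5 (Case (b)).} Here $w_k=0$. We may assume that $u_k=0$, since this does not increase the energy. Take $G,\Pi,\gamma$ from Lemma \ref{lem:model}, and let
$$T_k:=(\wh\Sigma_*\sm B_{r_k})\cup\big(r_k\p G\cap\overline B_{\sqrt{r_k}}\big).$$
Clearly $m'_k\ge m$. Testing with $X_*$ and using \eqref{eq:upper} gives \eqref{eq:mk} with $\beta=C$.

By \eqref{eq:tan}, every compact set disjoint from $\p G$ stays at a positive distance from $r_k^{-1}T_k$ for large $k$. Thus \eqref{eq:off} gives $P(E,\R^n\sm\p G)<\infty$, and $E$ has finite perimeter in both half-spaces $\{\pm y\cdot\nu_*>0\}$. In each of them, either $E$ or its complement has finite volume, and \eqref{eq:cones} determines which. We conclude that $|E\triangle G|<\infty$.

For $\rho>1$, replace $X_k$ in $B_{\rho r_k}$ by the configuration with vapor $r_k\Pi$, substrate $r_k(G\sm\Pi)$, film elsewhere, and zero displacement. For large $k$ we have $a_k=a$ on $B_{\rho r_k}\cap r_k\p G$, while $a_k\le(1+\tau)a$ everywhere. The penalization changes by $O(r_k^n)$. We use the minimality of $X_k$ and \eqref{eq:glue}, divide by $a(0)r_k^{n-1}$, and let $k\to\infty$ along a subsequence for which the traces converge. By lower semicontinuity and \eqref{eq:void}, for a.e.\ $\rho>1$,
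$$P_\phi(E,B_\rho)+\tau P_\phi(E,B_\rho\sm\p G)\le P_\phi(G,B_\rho)-\gamma+C\Hs(\p B_\rho\cap(E\triangle G)).$$
Together with \eqref{eq:pinmin}, this gives $\gamma\le C\Hs(\p B_\rho\cap(E\triangle G))$ for a.e.\ $\rho>1$. This contradicts $|E\triangle G|<\infty$.

{\itshape Step 6 (The constrained problem).} We have shown that, in both cases, \eqref{eq:pen} has no solution for some datum in $\mathscr D$. Let $X$ be a weak minimizer of the penalized problem for that datum, and prescribe in \eqref{eq:con} the volumes of $X$. By Theorem \ref{thm:weak}, a solution of \eqref{eq:con} would have energy $\cF=\cF_w(X)$, and would therefore solve \eqref{eq:pen}. So there is none.
\end{proof}

\end{document}
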